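\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\CC{{\mathcal C}}
\newcommand\E{{\mathcal E}}
\newcommand\F{{\mathcal F}}
\newcommand\g{{\mathfrak g}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\pr{\operatorname{pr}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\kk{{\Bbbk}}
\newcommand\eps{\varepsilon}
\newcommand\pair[2]{\langle #1,#2^\vee\rangle}
\newcommand\enu[1]{\smallskip\newline\makebox[7mm][l]{\rm(#1)}}

\begin{document}

\title[Autoequivalences at roots of unity]{Invariant cocycles and autoequivalences of quantum group categories at roots of unity}
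\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that invariant $2$-cocycles on the category of modules over Lusztig's quantum group of a semisimple Lie algebra $\g$ are classified by the second cohomology of $P/Q$, for every value of $q$ and in every characteristic. The same holds for the fusion categories attached to a simple Lie algebra, in all types and at all positive levels. The autoequivalence group of the first category is the semidirect product of this cohomology group and the automorphism group of the based root datum, except that additional autoequivalences, which we determine, appear at primitive fourth roots of unity. Braided autoequivalences of the fusion categories are determined by their action on simple objects.
\end{abstract}

\maketitle

\bigskip

A monoidal autoequivalence of a tensor category $\CC$ permutes the simple objects, and the possible permutations can often be found from the Grothendieck ring. The harder part of computing the group $\Aut^\otimes(\CC)$ of isomorphism classes of autoequivalences is to find those that fix all simple objects. Following~\cite{Da} we call them soft. The basic examples are tensor structures on the identity functor, or invariant $2$-cocycles. Neshveyev and Tuset~\cite{NT} proved that for the category of $U_q\g$-modules, with $q\in\C^*$ not a nontrivial root of unity, all invariant cocycles come from the quotient $P/Q$ of the weight lattice by the root lattice. Our purpose is to remove the restriction on $q$. At a root of unity there are two categories to consider, the nonsemisimple category of modules and the fusion category obtained from tilting modules, and we treat both.

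For the first category, Davydov, Etingof and Nikshych~\cite{DEN} computed the autoequivalences in characteristic zero when the order of $q$ is odd, prime to the determinant of the Cartan matrix (and to $3$ in type $G_2$), and sufficiently large; for $SL_N$, $Sp_N$ and $SO_N$ it suffices that the order exceeds~$N$. We need no assumption on the order or on the characteristic, and we find that the expected description of the autoequivalences can fail, but only when $q^2=-1$. For the fusion categories, Edie-Michell~\cite{EM} showed that there are no nontrivial soft autoequivalences in types $A$, $B$, $C$ and $G$. His proof uses presentations by generators and relations, and types $D$, $E$ and $F$ were left open. Our proof requires no presentations and covers all types. It leads to the group of braided autoequivalences in types $D$, $E$ and $F$, except for $D_r$ at level~$2$, $E_8$ at level~$4$ and $F_4$ at level~$3$, where we only get an upper bound.

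\bigskip

Let $\g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$, fundamental weights $\omega_i$ and Weyl group $W$, and put $\rho=\sum_i\omega_i$. We write $\lambda(i)=\pair{\lambda}{\alpha_i}$ and denote by $P_+$ the set of dominant weights. The invariant form is normalized so that the short roots of each simple component have square length~$2$, and $d_i=(\alpha_i,\alpha_i)/2$. Let $\kk$ be an algebraically closed field, $q\in\kk^*$ and $q_i=q^{d_i}$. We denote by $\CC_q(\g)$ the category of finite dimensional unital modules over the specialization $\dot U$ at $q$ of Lusztig's modified integral form~\cite[Chapters~23 and~31]{Lu}. Thus an object is a space $X=\oplus_{\lambda\in P}X(\lambda)$ with an action of the divided powers $E_i^{(n)}$ and $F_i^{(n)}$. The tensor product is defined by
$$
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,
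$$
where $K_i=q_i^{\lambda(i)}$ on $X(\lambda)$. For $q=1$ we get the representations of the simply connected algebraic group over $\kk$.

Assume for a moment that $\kk=\C$, $\g$ is simple and $q^2$ has finite order $\ell$. Let $\vartheta$ be the highest root if all $d_i$ divide $\ell$, and the highest short root otherwise. Put
$$
A=\{\lambda\in P_+:(\lambda+\rho,\vartheta)<\ell\}=\{\lambda\in P_+:\pair{\lambda}{\vartheta}\le k\},
$$
where the level $k$ is the integer $2\ell/(\vartheta,\vartheta)-1-\pair{\rho}{\vartheta}$. For $k\ge0$ the quotient of the category of tilting modules by negligible morphisms is a fusion category $\F_q(\g)$ whose simple objects are labelled by $A$, see~\cite{AP,Sa}. It is trivial for $k=0$.

An invariant $2$-cocycle on a tensor category $\CC$ is a natural automorphism $\E_{X,Y}$ of $X\otimes Y$ such that
\begin{equation}\label{ecoc}
\E_{X\otimes Y,Z}(\E_{X,Y}\otimes1)=\E_{X,Y\otimes Z}(1\otimes\E_{Y,Z}).
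\end{equation}
The coboundaries are the cocycles $(a_X\otimes a_Y)a_{X\otimes Y}^{-1}$, where $a$ is an automorphism of the identity functor. The quotient group $H^2(\CC)$ is the subgroup of $\Aut^\otimes(\CC)$ formed by the tensor structures on the identity functor. The categories above are graded by $P/Q$, so a $2$-cocycle $c$ on $P/Q$ defines an invariant cocycle $\E_c$, equal to $c(g,g')$ on the product of objects of degrees $g$ and $g'$. Our main result is the following.

\begin{theorem}\label{tmain}
The map $c\mapsto\E_c$ induces isomorphisms
\enu{i} $H^2(P/Q;\kk^*)\cong H^2(\CC_q(\g))$ for every semisimple $\g$, every algebraically closed field $\kk$ and every $q\in\kk^*$;
\enu{ii} $H^2(P/Q;\C^*)\cong H^2(\F_q(\g))$ for every simple $\g$ and every complex root of unity $q$ of level $k\ge1$.
\end{theorem}

Recall that, by taking the commutator $c(g,g')c(g',g)^{-1}$, the group $H^2(P/Q;\kk^*)$ is identified with the group of alternating bicharacters on $P/Q$. For simple $\g$ it is trivial unless $\g\cong\mathfrak{so}_{4n}$ and $\operatorname{char}\kk\ne2$, and then it has order two. For $\kk=\C$ and $q$ not a nontrivial root of unity, part (i) is \cite[Theorem~1]{NT}.

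\smallskip

We start with part (i). As in~\cite{NT}, we attach to an autoequivalence a cocycle on $P_+$ and use the modules of Kazhdan and Lusztig~\cite{KL} representing the forgetful functor. We will not, however, reduce the problem to the braided case, nor divide by quantum integers.

For $\mu,\nu\in P_+$ let $V_\nu$ be the Weyl module with highest weight vector $\xi_\nu$, and $\bar V_\mu$ the Weyl module with lowest weight vector $\bar\xi_\mu$ of weight $-\mu$. For any vector $x$ in any module,
\begin{equation}\label{eEF}
E_i^{(n)}(x\otimes\xi_\nu)=E_i^{(n)}x\otimes\xi_\nu,\qquad F_i^{(n)}(\bar\xi_\mu\otimes x)=\bar\xi_\mu\otimes F_i^{(n)}x.
\end{equation}
Put $M_{\mu,\nu}=\bar V_\mu\otimes V_\nu$ and $\Omega_{\mu,\nu}=\bar\xi_\mu\otimes\xi_\nu$. By~\cite[Section~23.3]{Lu}, evaluation at $\Omega_{\mu,\nu}$ identifies $\Hom(M_{\mu,\nu},X)$ with the space of $x\in X(\nu-\mu)$ such that $E_i^{(n)}x=0$ for $n>\mu(i)$ and $F_i^{(n)}x=0$ for $n>\nu(i)$. In particular,
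\begin{equation}\label{erep}
\Hom(M_{\mu,\lambda+\mu},X)\cong X(\lambda)\quad\text{for all sufficiently large }\mu.
\end{equation}
We also get morphisms $T_{\nu,\delta}\colon V_{\nu+\delta}\to V_\nu\otimes V_\delta$, $\bar T_{\mu,\delta}\colon\bar V_{\mu+\delta}\to\bar V_\mu\otimes\bar V_\delta$ and $S_\delta\colon M_{\delta,\delta}\to\kk$ such that $\xi_{\nu+\delta}\mapsto\xi_\nu\otimes\xi_\delta$, $\bar\xi_{\mu+\delta}\mapsto\bar\xi_\mu\otimes\bar\xi_\delta$ and $\Omega_{\delta,\delta}\mapsto1$. The morphism
\begin{equation}\label{etr}
\operatorname{tr}=(1\otimes S_\delta\otimes1)(\bar T_{\mu,\delta}\otimes T_{\delta,\nu})\colon M_{\mu+\delta,\nu+\delta}\to M_{\mu,\nu}
\end{equation}
maps $\Omega_{\mu+\delta,\nu+\delta}$ to $\Omega_{\mu,\nu}$.

The module $V_\nu$ is the projective cover of its simple quotient in the category of modules with all weights $\le\nu$. The analogous description of $\bar V_\mu$ shows that $\bar V_\mu\cong V_{-w_0\mu}$, where $w_0\in W$ is the longest element.

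Let $\Phi$ be a soft autoequivalence of $\CC_q(\g)$ with tensor structure $\Phi_2\colon\Phi X\otimes\Phi Y\to\Phi(X\otimes Y)$. It preserves characters, so there are isomorphisms $u_\nu\colon V_\nu\to\Phi V_\nu$. The equation
$$
\Phi_2(u_\nu\otimes u_\delta)T_{\nu,\delta}=c(\nu,\delta)\,\Phi(T_{\nu,\delta})u_{\nu+\delta}
$$
defines a $2$-cocycle $c$ on $P_+$. Its class depends only on the class of $\Phi$ and is multiplicative in $\Phi$. Passing to the basis of ordered monomials in the twisted monoid algebra of $P_+$, we see that $c$ is cohomologous to a bicharacter, which is trivial if $c$ is symmetric. Hence the commutator of $c$ extends to an alternating bicharacter $b_\Phi$ on $P$.

\begin{lemma}\label{lnormal}
There exist natural weight preserving linear isomorphisms $\eta_X\colon X\to\Phi X$ and a bicharacter $c$ on $P$ with commutator $b_\Phi$, trivial if $b_\Phi=1$, such that the operators $J_{X,Y}=\eta_{X\otimes Y}^{-1}\Phi_2(\eta_X\otimes\eta_Y)$ satisfy
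\begin{equation}\label{eJ}
J(x\otimes\xi_\nu)=c(\lambda,\nu)\,x\otimes\xi_\nu,\qquad J(\bar\xi_\mu\otimes x)=c(-\mu,\lambda)\,\bar\xi_\mu\otimes x
\end{equation}
for all $x$ of weight $\lambda$. Furthermore, there are $a_{i,n},a'_{i,n}\in\kk^*$ such that on vectors of weight $\lambda$
\begin{equation}\label{etilde}
\eta^{-1}E_i^{(n)}\eta=a_{i,n}\,c(n\alpha_i,\lambda)E_i^{(n)},\qquad
\eta^{-1}F_i^{(n)}\eta=a'_{i,n}\,c(\lambda,-n\alpha_i)F_i^{(n)}.
\end{equation}
\end{lemma}

\bp Let $\Lambda_{\mu,\nu}\subset\Phi M_{\mu,\nu}$ be the image under $\Phi_2$ of the product of the lowest weight line in $\Phi\bar V_\mu$ and the highest weight line in $\Phi V_\nu$. Every nonzero vector in it is the image of $\Omega_{\mu,\nu}$ under an isomorphism $M_{\mu,\nu}\cong\Phi M_{\mu,\nu}$. The morphisms $\Phi(T)$ and $\Phi(\bar T)$ are nonzero on the highest and lowest weight lines, and $\Phi(S_\delta)$ is nonzero on $\Lambda_{\delta,\delta}$. By~\eqref{etr} it follows that $\Phi(\operatorname{tr})$ maps $\Lambda_{\mu+\delta,\nu+\delta}$ onto $\Lambda_{\mu,\nu}$. Since the pairs $(\mu,\nu)$ with a fixed difference form a directed set, we can choose nonzero vectors $\Omega'_{\mu,\nu}\in\Lambda_{\mu,\nu}$ that correspond to each other under these maps. Then by~\eqref{erep} the formula
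$$
\eta_X(f\Omega_{\mu,\nu})=\Phi(f)\Omega'_{\mu,\nu},\qquad f\in\Hom(M_{\mu,\nu},X),
$$
defines a natural weight preserving linear isomorphism. The operators $J$ are natural and satisfy~\eqref{ecoc}, although they need not be morphisms of modules.

The morphism $\Phi(1\otimes T_{\delta,\nu})$ maps $\Lambda_{\mu,\delta+\nu}$ onto $\Phi_2(\Lambda_{\mu,\delta}\otimes\kk\eta\xi_\nu)$. Therefore $\Omega_{\mu,\delta}\otimes\xi_\nu$ is an eigenvector of $J$. By naturality the eigenvalue depends only on $\delta-\mu$ and $\nu$, and the first identity in~\eqref{eJ} holds for a function $c\colon P\times P_+\to\kk^*$. On $P_+\times P_+$ this function is the cocycle defined before the lemma, for a suitable choice of $u_\nu$. In the same way $J(\bar\xi_\mu\otimes x)=\bar c(\mu,\lambda)\bar\xi_\mu\otimes x$ for a function $\bar c$. Applying~\eqref{ecoc} to $x\otimes\xi_\nu\otimes\xi_\delta$ and $\bar\xi_\mu\otimes x\otimes\xi_\nu$ we get
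\begin{align}
c(\lambda,\nu)c(\lambda+\nu,\delta)&=c(\lambda,\nu+\delta)c(\nu,\delta),\label{ec1}\\
\bar c(\mu,\lambda)c(\lambda-\mu,\nu)&=\bar c(\mu,\lambda+\nu)c(\lambda,\nu).\label{ec2}
\end{align}

We are free to multiply $\eta$ by a function $g$ of the weight, which multiplies $c(\lambda,\nu)$ by $g(\lambda)g(\nu)g(\lambda+\nu)^{-1}$. So we may assume that $c$ agrees on $P_+\times P_+$ with a bicharacter $c_0$ on $P$, trivial if $b_\Phi=1$. Put $c'=c/c_0$. By~\eqref{ec1} the number $g(\lambda)=c'(\lambda,\nu)^{-1}$ is the same for all $\nu\in P_+$ with $\lambda+\nu\in P_+$, we have $g=1$ on $P_+$, and $c'(\lambda,\nu)=g(\lambda+\nu)/g(\lambda)$ for all $\nu\in P_+$. Multiplying $\eta$ by $g$ we get $c=c_0$. Now $\bar c(\mu,\lambda)=c(-\mu,\lambda)$ for dominant $\lambda$, as we see by applying $J$ to $\bar\xi_\mu\otimes\xi_\lambda$, and then for all $\lambda$ by~\eqref{ec2}. This proves~\eqref{eJ}.

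Put $\tilde E=\eta^{-1}E_i^{(n)}\eta$. Since $\Phi_2$ is a morphism and $\eta\xi_\nu$ is a highest weight vector, we have $\tilde EJ(x\otimes\xi_\nu)=J(\tilde Ex\otimes\xi_\nu)$. By~\eqref{eJ} this means that the natural operator $y$, equal to $c(n\alpha_i,\lambda)^{-1}\tilde E$ on vectors of weight $\lambda$, satisfies $y(x\otimes\xi_\nu)=yx\otimes\xi_\nu$. For $\mu(i)\ge n$ the space $\bar V_\mu(n\alpha_i-\mu)$ is a line spanned by $E_i^{(n)}\bar\xi_\mu$. Hence $y\bar\xi_\mu=a(\mu)E_i^{(n)}\bar\xi_\mu$, where $a(\mu)\ne0$ as $\Phi\bar V_\mu\cong\bar V_\mu$. By~\eqref{eEF} we get $y\Omega_{\mu,\nu}=a(\mu)E_i^{(n)}\Omega_{\mu,\nu}$. Applying $\operatorname{tr}$ we see that $a(\mu)$ is a constant $a_{i,n}$, and by~\eqref{erep} we conclude that $y=a_{i,n}E_i^{(n)}$ on all modules. The second identity in~\eqref{etilde} is proved in the same way using the vectors $\bar\xi_\mu\otimes x$.
\ep

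Denote by $B_q$ the group of alternating bicharacters $b\colon P\times P\to\kk^*$ such that
$$
b(\alpha_i,\lambda)=\eps_i^{\lambda(i)}\quad\text{for all }i\text{ and }\lambda,
$$
where $\eps_i=\pm1$, and $\eps_i=1$ unless $q_i^2=-1$. The subgroup on which all $\eps_i$ equal $1$ is $H^2(P/Q;\kk^*)$.

\begin{proposition}\label{psoft}
The map $\Phi\mapsto b_\Phi$ embeds the group of soft autoequivalences of $\CC_q(\g)$ into $B_q$. If $\Phi$ is the identity functor with some tensor structure, then $b_\Phi\in H^2(P/Q;\kk^*)$.
\end{proposition}

\bp Fix $i$ and omit it from the notation. Put $z=c(\alpha,\alpha)$. By~\eqref{etilde}, conjugation by $\eta$ multiplies both $E^{(r)}F^{(s)}$ and $F^{(s)}E^{(r)}$, restricted to vectors of weight $\lambda$, by
$$
\kappa_{r,s}(\lambda)=a_ra'_s\,c(\alpha,\lambda)^rc(\lambda,\alpha)^{-s}z^{-rs},
$$
where $a_0=a_0'=1$. On such vectors we have, see~\cite[23.1.3]{Lu},
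$$
E^{(r)}F^{(s)}=\sum_{t=0}^{\min(r,s)}\genfrac{[}{]}{0pt}{}{r-s+\lambda(i)}{t}_{q_i}F^{(s-t)}E^{(r-t)}.
$$
The operators $F^{(s-t)}E^{(r-t)}$ are linearly independent, as one sees by applying them to $\Omega_{\mu,\lambda+\mu}$ for large $\mu$. Conjugating by $\eta$ and comparing the terms with $t=1$ we get, for $r,s\ge1$,
\begin{equation}\label{eaa}
a_ra'_s\,b_\Phi(\alpha,\lambda)=a_{r-1}a'_{s-1}\,z^{r+s-1}\quad\text{whenever }[r-s+\lambda(i)]_{q_i}\ne0.
\end{equation}
For $r=s=1$ this says that the character $b_\Phi(\alpha,\cdot)$ is constant on the set of $\lambda$ with $[\lambda(i)]_{q_i}\ne0$. This set contains all $\lambda$ with $\lambda(i)=\pm1$, and also those with $\lambda(i)=2$ unless $q_i^2=-1$. Hence $b_\Phi\in B_q$. We also get $\kappa_{1,1}(\lambda)=\eps_i^{\lambda(i)-1}$.

Assume $b_\Phi=1$, so $c=1$. Then~\eqref{eaa} gives $a_{i,n}=a_{i,1}^n$ and $a'_{i,n}=a_{i,1}^{-n}$. Multiply $\eta$ by a character $\chi$ of $P$ such that $\chi(\alpha_i)=a_{i,1}$ for all $i$. This does not change $J$, and by~\eqref{etilde} it makes $\eta$, and hence $J$, a morphism of modules. Since $\bar\xi_\mu\otimes Y$ generates $\bar V_\mu\otimes Y$, we get $J_{\bar V_\mu,Y}=1$ from~\eqref{eJ}. The class of modules $X$ such that $J_{X,Y}=1$ for all $Y$ therefore contains all Weyl modules. It is closed under direct sums and quotients, and under tensor products by~\eqref{ecoc}. By~\eqref{erep} it contains all modules. Thus $\eta$ is a monoidal isomorphism between the identity functor and $\Phi$.

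Finally, assume that $\Phi$ is the identity as a linear functor. Then $\eta$ is an endomorphism of the forgetful functor, so on each module it coincides with an element of $\dot U$. Consider $X=V_{\omega_i}\otimes V_{\omega_i}$ and $\lambda=2\omega_i-\alpha_i$. By the triangular decomposition, $\eta$ acts on $X(\lambda)$ as a linear combination of $1$ and $F_iE_i$, so it commutes there with $F_iE_i$. As $F_iE_i\ne0$ on $X(\lambda)$, we obtain $\kappa_{1,1}(\lambda)=1$. Since $\lambda(i)=0$, this means that $\eps_i=1$.
\ep

The bicharacter attached to $\E_c$ is the commutator of $c$, so Theorem~\ref{tmain}(i) follows.

\bigskip

We turn to part (ii). The modules $M_{\mu,\nu}$ with large $\mu$ are of no use here, and we will instead study the action of a cocycle on the fusion graph of one small module. Write $\F=\F_q(\g)$ and $h(\lambda)=(\lambda,\lambda+2\rho)/2$. Let $W_\ell$ be the affine reflection group whose fundamental alcove for the action $w\cdot x=w(x+\rho)-\rho$ is given by $(x+\rho,\alpha_i)>0$ and $(x+\rho,\vartheta)<\ell$. We need the following standard results; see~\cite{AP,Sa} for (a), and \cite{APW} and, for roots of unity of arbitrary order, \cite{An} for (b) and (c).
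\enu{a} For $\lambda\in A$ the module $V_\lambda$ is simple and tilting. The morphism spaces in $\CC_q(\g)$ between tensor products of these modules have the same dimensions as for $\g$ and map onto the morphism spaces in $\F$. The category $\F$ is ribbon, with twist $\theta_\lambda=q^{2h(\lambda)}$ on $V_\lambda$.
\enu{b} Every module $X$ is the direct sum, over the orbits $W_\ell\cdot\nu$, of the submodules $\pr_\nu X$ whose composition factors have highest weights in $W_\ell\cdot\nu$.
\enu{c} The derived functors $H^n$ of induction from the negative Borel subalgebra satisfy the tensor identity $H^n(N\otimes X)\cong H^n(N)\otimes X$ for $X\in\CC_q(\g)$, naturally and compatibly with tensor products in $X$. If $N$ has no weights in $W_\ell\cdot\nu$, then $\pr_\nu H^n(N)=0$ for all $n$. If $\lambda\in A$ and $w\in W$ has length $n$, then $H^n(\C_{w\cdot\lambda})\cong V_\lambda$ (Bott's theorem).

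\smallskip

Denote by $x^+$ the dominant weight in $Wx$. Take $\lambda,\nu\in A$ and put $\kappa=(\nu-\lambda)^+$. Then $\kappa\in A$, since $0\le\pair{\lambda}{\alpha},\pair{\nu}{\alpha}\le k$ for all positive $\alpha\in W\vartheta$. Since $\lambda$ and $\nu$ lie in the same open alcove, $|w\cdot\nu-\lambda|>|\kappa|$ for every $w\ne1$ in $W_\ell$. So, as in the theory of translation functors~\cite[II.7.7]{Ja},
\begin{equation}\label{etrans}
\nu-\lambda\ \text{ is the only weight }\gamma\text{ of }V_\kappa\text{ such that }\lambda+\gamma\in W_\ell\cdot\nu,
\end{equation}
and it has multiplicity one. Hence $\pr_\nu(V_\lambda\otimes V_\kappa)\cong V_\nu$, and the space $\Hom(V_\nu,V_\lambda\otimes V_\kappa)$ is one-dimensional both in $\CC_q(\g)$ and in $\F$.

Let $\E$ be an invariant cocycle on $\F$. Multiplying it by a constant we may assume that it is normalized, that is, $\E_{X,Y}=1$ if $X$ or $Y$ is the unit object. Denote by $e(\lambda,\nu)$ the scalar by which $\E$ acts on the summand $V_\nu$ of $V_\lambda\otimes V_{(\nu-\lambda)^+}$. Then $e(\lambda,\lambda)=e(0,\lambda)=1$.

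If $P\ne Q$, let $\omega$ be a minuscule weight, chosen so that it generates $P/Q$ when this group is cyclic. As $k\ge1$, all minuscule weights lie in $A$. If $P=Q$, so that $\g$ is of type $E_8$, $F_4$ or $G_2$, let $\omega$ be the highest short root. This is the smallest nonzero dominant weight, so $\omega\in A$ unless $A=\{0\}$, when there is nothing to prove. In both cases, for $\gamma\in W\omega$ and any root $\alpha$,
\begin{equation}\label{esmall}
|\pair{\gamma}{\alpha}|\le1\quad\text{unless }P=Q\text{ and }\gamma=\pm\alpha.
\end{equation}
Put $V=V_\omega$. For $\lambda,\mu\in A$ we say that $\lambda\to\mu$ is an edge if $\mu-\lambda\in W\omega$. In $\F$ the object $V_\lambda\otimes V$ is the sum of $V_\mu$ over all edges $\lambda\to\mu$ and, if $P=Q$, of some copies of $V_\lambda$. For $P=Q$ the classical multiplicity formula and (a) show that in $\CC_q(\g)$
\begin{equation}\label{ezero}
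\dim\Hom(V_\lambda,V_\lambda\otimes V)=\#\{i:\alpha_i\text{ is short and }\lambda(i)>0\}.
\end{equation}
In particular, $V\otimes V$ is multiplicity free. If $V_\kappa$ occurs in it in $\F$, we denote by $m(\kappa)$ the scalar by which $\E_{V,V}$ acts on $V_\kappa$.

The next lemma rests on the nonvanishing of certain $6j$-symbols. Bott's theorem plays in it the role that the dynamical Weyl group~\cite{EV} plays for generic weights.

\begin{lemma}\label{lface}
Let $\lambda\to\mu\to\nu$ be two edges and $\kappa=(\nu-\lambda)^+$. Then $V_\kappa$ occurs in $V\otimes V$ in $\F$, and
$$
e(\lambda,\mu)e(\mu,\nu)=m(\kappa)e(\lambda,\nu).
$$
\end{lemma}

\bp Put $\beta=\mu-\lambda$ and $\beta'=\nu-\mu$, and let $\bar\xi\in V$ be a lowest weight vector. We first find $w\in W$ and a morphism $p\colon V\otimes V\to V_\kappa$ in $\CC_q(\g)$ such that
\begin{equation}\label{ep}
w\beta=w_0\omega\quad\text{and}\quad p(\bar\xi\otimes V(w\beta'))\ne0.
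\end{equation}

Suppose $\beta$ and $\beta+\beta'$ lie in a common closed Weyl chamber. Choose $w$ making both of them antidominant. Then $\omega\to\kappa$ is an edge, so there is a surjection $p\colon V\otimes V\to V_\kappa$. The space $\bar\xi\otimes V$ generates $V\otimes V$ under the operators $E_i^{(n)}$, while the lowest weight line of $V_\kappa$, of weight $w\beta+w\beta'$, is not in the sum of their images. This gives~\eqref{ep}.

Otherwise $\pair{\beta}{\alpha}>0>\pair{\beta+\beta'}{\alpha}$ for some root $\alpha$. By~\eqref{esmall} we then have $P=Q$, $\beta'=-\alpha$ and $\beta+\beta'=s_\alpha\beta$, so $\kappa=\omega$. Take a nonzero $p\colon V\otimes V\to V$, which exists by~\eqref{ezero} and self-duality of $V$. Since $\bar\xi\otimes\xi_\omega$ is cyclic, its image is a nonzero vector of weight $0$. As $V$ is simple, this image is not killed by all $F_j^{(n)}$. By~\eqref{eEF} it follows that $p(\bar\xi\otimes F_i\xi_\omega)\ne0$, where $\omega=\omega_i$. In types $E_8$, $F_4$ and $G_2$ the group $W$ is transitive on ordered pairs of short roots at angle $2\pi/3$, so we can take $w$ with $w\beta=-\omega$ and $w\beta'=\omega-\alpha_i$.

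Now consider the following morphisms of modules over the negative Borel subalgebra:
$$
j\colon\C_{w\cdot\mu}=\C_{w\cdot\lambda}\otimes\C\bar\xi\hookrightarrow\C_{w\cdot\lambda}\otimes V,\qquad
j'=(1\otimes p)(j\otimes1)\colon\C_{w\cdot\mu}\otimes V\to\C_{w\cdot\lambda}\otimes V_\kappa.
$$
Let $n$ be the length of $w$. By~\eqref{etrans} the cokernel of $j$ has no weights in $W_\ell\cdot\mu$. So by (c) the morphism $f=H^n(j)\colon V_\mu\to V_\lambda\otimes V$ is nonzero. Again by~\eqref{etrans}, the source and the target of $j'$ each have exactly one weight in $W_\ell\cdot\nu$, namely $w\cdot\nu$, with multiplicity one. By~\eqref{ep} the map $j'$ is nonzero on this weight, so its kernel and cokernel have no weights in $W_\ell\cdot\nu$. Therefore
$$
H^n(j')=(1\otimes p)(f\otimes1)\colon V_\mu\otimes V\to V_\lambda\otimes V_\kappa
$$
is an isomorphism on the components $\pr_\nu$. Thus, for a nonzero $f'\colon V_\nu\to V_\mu\otimes V$, the morphism $(1\otimes p)(f\otimes1)f'$ is nonzero. It remains nonzero in $\F$, and hence so does $p$.

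Compose the two sides of~\eqref{ecoc} for $(V_\lambda,V,V)$ with $(f\otimes1)f'$ on the right and $1\otimes p$ on the left. The results are this nonzero morphism multiplied by $e(\lambda,\mu)e(\mu,\nu)$ and by $m(\kappa)e(\lambda,\nu)$, respectively.
\ep

To use these relations at an arbitrary level we unfold the alcove. The group generated by $W$ and the reflection in the hyperplane $\pair{x}{\vartheta}=k$ is an affine reflection group contained in $W\ltimes Q$. Each of its orbits in $P$ meets $A$ in exactly one point, which gives a retraction $\pi\colon P\to A$. Call a pair $(x,y)$ of weights a step if $y-x\in W\omega$, and a sequence of consecutive steps a walk. The mirrors of our group have the form $\pair{x}{\alpha}=n$ with $n\in\Z$. So by~\eqref{esmall}, for any step $(x,y)$ either $x$ and $y$ lie in a common closed alcove, and then $\pi x\to\pi y$ is an edge, or $P=Q$ and $\pi x=\pi y$. Define the value of a walk as the product of the numbers $e(\pi x,\pi y)$ over its steps.

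Since the sum of the elements of $W\omega$ is zero, the monoid they generate is the group $P'=\Z\omega+Q$. Hence any two weights congruent modulo $P'$ are joined by a walk. Applying $\pi$ we see that every $V_\lambda$ with $\lambda\in A\cap P'$ occurs in $\F$ in a tensor power of $V$.

\begin{lemma}\label{ledge}
The cocycle $\E$ is cohomologous to a normalized cocycle such that $e(\lambda,\mu)=1$ for all edges, and $m(\omega)=1$ if $V$ occurs in $V\otimes V$.
\end{lemma}

\bp Assume first that $P\ne Q$, so that $V$ does not occur in $V\otimes V$. We claim that the value of a walk depends only on its endpoints and length. By Lemma~\ref{lface} it does not change if two consecutive increments are replaced by two others with the same sum. In particular, the increments can be permuted, so we need not require the two increments to be consecutive. Let $(\gamma_j)$ and $(\gamma'_j)$ be different sequences in $W\omega$ of equal length and with equal sums. Choose $j$ with $\gamma_j\ne\gamma_j'$. These weights do not lie in a common chamber, so $\pair{\gamma_j}{\alpha}=1$ and $\pair{\gamma'_j}{\alpha}=-1$ for some root $\alpha$. Then $\pair{\gamma_l}{\alpha}<\pair{\gamma'_l}{\alpha}$ for some $l$. Interchanging, if necessary, the two sequences and the sign of $\alpha$, we may assume that $\pair{\gamma_l}{\alpha}=-1$. Replacing $(\gamma_j,\gamma_l)$ by $(s_\alpha\gamma_j,s_\alpha\gamma_l)=(\gamma_j-\alpha,\gamma_l+\alpha)$ decreases $|\gamma_j-\gamma_j'|^2$ by $|\alpha|^2$ and does not increase $|\gamma_l-\gamma_l'|^2$. The claim follows by induction on $\sum_j|\gamma_j-\gamma_j'|^2$.

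Let $u_x(n)$ be the value of a closed walk of length $n$ starting at $x$. It is multiplicative in $n$. By the claim a closed walk can be moved past a step, so $u_x$ depends only on $x+P'$. Hence on each coset $u_x(n)=t^n$ for some $t\in\C^*$. If $P'\ne P$, then $\g\cong\mathfrak{so}_{4n}$, closed walks have even length and $u_x(2)=m(0)$ for all $x$ by Lemma~\ref{lface}, so the same $t$ can be used for both cosets. It follows that there is a function $a\colon P\to\C^*$ such that $a(0)=1$ and
\begin{equation}\label{epot}
e(\pi x,\pi y)=t\,a(y)a(x)^{-1}\quad\text{for all steps }(x,y).
\end{equation}
Since $e(0,\omega)=1$, we have $t=a(\omega)^{-1}$. The coboundary of $a|_A$ acts on $V_\mu\subset V_\lambda\otimes V$ by $a(\lambda)a(\omega)a(\mu)^{-1}$, so its product with $\E$ is the required cocycle.

Assume now that $P=Q$. If there is a nonzero $\iota\colon V\to V\otimes V$ in $\F$, then for a nonzero $s\colon V\otimes V\to\C$ the morphism $(1\otimes s)(\iota\otimes1)$ is nonzero. Inserting the two sides of~\eqref{ecoc} between its factors we get $m(\omega)^2=m(0)$. A coboundary multiplies $m(\omega)$ by $a(\omega)$ and $m(0)$ by $a(\omega)^2$. So in any case we may assume that $m(0)=1$, and that $m(\omega)=1$ if this number is defined. Then by Lemma~\ref{lface} the product of $e$ along any closed path of two, three or four edges equals $1$. As $e(\lambda,\lambda)=1$, all closed walks of length at most four have value $1$. The short roots form a root system of type $E_8$, $D_4$ or $A_2$ with root lattice $P$. Thus $P$ is the group with commuting generators $[\gamma]$, $\gamma\in W\omega$, and relations $[\gamma][-\gamma]=1$ and $[\gamma][\gamma']=[\gamma+\gamma']$ whenever $\gamma+\gamma'\in W\omega$. All these relations have length at most four, so every closed walk has value $1$. Therefore~\eqref{epot} holds with $t=1$. We conclude as before, noting that $a(\omega)=1$, so that $m(\omega)$ does not change.
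\ep

\begin{lemma}\label{lloop}
If $\E$ has the properties listed in Lemma~\ref{ledge}, then $\E_{X,V}=1$ for all $X$.
\end{lemma}

\bp We only have to consider $P=Q$ and show that $\E$ acts trivially on the spaces $L_\lambda=\Hom_\F(V_\lambda,V_\lambda\otimes V)$.

We first reduce to fundamental weights. A morphism $f\colon V_\lambda\to V_\lambda\otimes V$ in $\CC_q(\g)$ is determined by the vector $v_f\in V(0)$ such that $f\xi_\lambda$ equals $\xi_\lambda\otimes v_f$ plus terms with first factor of lower weight. If $\alpha_i$ is short and $\omega_i\in A$, then by~\eqref{ezero} there is a nonzero such morphism $f_i$ for $\lambda=\omega_i$. We have $E_jv_{f_i}=0$ for $j\ne i$, since $\omega_i-\alpha_j$ is not a weight of $V_{\omega_i}$. As $V$ is simple, $E_iv_{f_i}\ne0$. Hence the vectors $v_{f_i}$ are linearly independent. For $\lambda\in A$ with $\lambda(i)>0$ put $T=T_{\lambda-\omega_i,\omega_i}$ and let $T'$ be its left inverse. The morphism
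$$
(T'\otimes1)(1\otimes f_i)T\colon V_\lambda\to V_\lambda\otimes V
$$
corresponds to the same vector $v_{f_i}$. By~\eqref{ezero} the images of these morphisms in $\F$ span $L_\lambda$. If $\E f_i=f_i$, then by~\eqref{ecoc} the above morphism is also fixed by $\E$, because $\E T=e(\lambda-\omega_i,\lambda)T$ and $T'\E=e(\lambda-\omega_i,\lambda)T'$.

It thus suffices to consider $\lambda=\omega_i\in A$ with $\alpha_i$ short, when $\dim L_\lambda\le1$. For $\lambda=\omega$ the action is trivial by assumption, which settles type $G_2$. In Bourbaki's numbering, the remaining weights are reached from $\omega$ along the edges
$$
F_4\colon\ \omega_4\to\omega_3;\qquad
E_8\colon\ \omega_8\to\omega_7\to\omega_6\to\omega_5\to\omega_4,\quad \omega_8\to\omega_1\to\omega_2\to\omega_3.
$$
The increments are positive roots, so the source of such an edge lies in $A$ if its target does. Let $\mu\to\lambda$ be one of them. Suppose that $\E$ is trivial on $L_\mu$, but acts on $L_\lambda\ne0$ by a scalar $z\ne1$.

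Consider the action of the operator~\eqref{ecoc} on $H=\Hom_\F(V_\lambda,V_\mu\otimes V\otimes V)$. Decompose $H$ according to the summands $V_\nu$ of $V_\mu\otimes V$. The action is trivial on all components except the line $H_0$ corresponding to $\nu=\lambda$, where it is multiplication by $z$. The decomposition of $H$ according to the summands $V_\kappa$ of $V\otimes V$ is also invariant. Hence $H_0$ is contained in the component corresponding to a single $\kappa\in A$. For $\kappa=0$ this component is zero, and for $\kappa=\omega$ the action on it is trivial. So $\kappa\in\{\omega_1,\omega_3,2\omega_4\}$ in type $F_4$ and $\kappa\in\{\omega_1,\omega_7,2\omega_8\}$ in type~$E_8$.

Let $\sigma$ be the braiding of the two factors $V$. Let $Y_1$ be the double braiding of $V_\mu$ with the first of them, and $Y_2$ that of $V_\mu\otimes V$ with the second. Then $Y_2=\sigma Y_1\sigma$. All three operators preserve $H_0$, on which
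$$
Y_1=\theta_\lambda\theta_\mu^{-1}\theta_\omega^{-1},\qquad Y_2=\theta_\omega^{-1},\qquad\sigma^2=\theta_\kappa\theta_\omega^{-2}.
$$
It follows that $\ell$ divides $N=h(\lambda)-h(\mu)+h(\kappa)-2h(\omega)$.

In type $F_4$ the values of $h$ at $\omega_4,\omega_1,\omega_3,2\omega_4$ are $12,18,24,26$. So $N\in\{6,12,14\}$, while $\ell>(\omega_3+\rho,\vartheta)\ge14$. In type $E_8$ the values of $h$ at $\omega_1,\dots,\omega_8$ are $48,72,98,150,120,90,60,30$, and $h(2\omega_8)=62$. Hence $18\le h(\lambda)-h(\mu)\le30$. If $\kappa\ne2\omega_8$, then $6\le N\le30$ and $\ell>(\omega+\rho,\vartheta)=31$. If $\kappa=2\omega_8$, then $20\le N\le32$ and $\ell>(\kappa+\rho,\vartheta)=33$. In all cases $0<N<\ell$, which is a contradiction.
\ep

\bp[Proof of Theorem~\ref{tmain}(ii)] Coboundaries commute with the braiding, and every class in $P/Q$ is represented in $A$. So if $\E_c$ is a coboundary, then $c$ is symmetric. This proves injectivity.

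For surjectivity we may assume by Lemmas~\ref{ledge} and~\ref{lloop} that $\E_{X,V}=1$ for all $X$. By~\eqref{ecoc} we then have $\E_{X,Z}=1$ for every summand $Z$ of a tensor power of $V$, and hence for all $Z$ with degrees in $P'/Q$. If $P'=P$, we are done.

Otherwise $\g\cong\mathfrak{so}_{4n}$ and $P'$ has index two. Let $Y$ and $Y'$ be simple objects with degrees outside $P'/Q$. Then~\eqref{ecoc} gives $\E_{X,Y\otimes Y^*\otimes Y'}=\E_{X,Y}\otimes1\otimes1$. Since the coevaluation $\C\to Y\otimes Y^*$ has a left inverse, by naturality $\E_{X,Y'}=s_X\otimes1$ for an endomorphism $s_X$ of $X$ that does not depend on $Y'$. Write $s(\lambda)$ for the scalar $s_{V_\lambda}$. Identity~\eqref{ecoc} for $(V_\lambda,V,Y')$ shows that $s(\mu)=s(\lambda)s(\omega)$ for every edge $\lambda\to\mu$. As $\omega\to0$ is an edge, $s(\omega)^2=1$. Two elements of $A$ congruent modulo $Q$ are joined by a path of even length, so $s$ factors through $P/Q$. Thus $\E$ acts on $V_\lambda\otimes V_\mu$ by a scalar depending only on the degrees, that is, $\E=\E_c$ for a cocycle $c$ on $P/Q$.
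\ep

\bigskip

We now apply these results to autoequivalences. The automorphism group $\Aut(\Psi_\g)$ of the based root datum acts on $\CC_q(\g)$ by permuting the generators of $\dot U$.

\begin{theorem}\label{tequiv}
For every semisimple $\g$, every algebraically closed field $\kk$ and every $q\in\kk^*$,
$$
\Aut^\otimes(\CC_q(\g))\cong B_q\rtimes\Aut(\Psi_\g).
$$
We have $B_q=H^2(P/Q;\kk^*)$ unless $q$ is a primitive fourth root of unity. In that case $B_q$ is an extension of $(\Z/2\Z)^d$ by $H^2(P/Q;\kk^*)$, where $d$ is the number of simple components of $\g$ of types
$$
A_{2n},\ \ B_{2n},\ \ C_n\ (n\ge2),\ \ D_{4n},\ \ E_6,\ \ E_8,\ \ F_4,\ \ G_2.
$$
\end{theorem}

\bp In the category of locally finite modules, $\Ext^n(V_\lambda,\bar V_\mu^*)$ is one-dimensional if $n=0$ and $\lambda=\mu$, and is zero otherwise. This follows as in~\cite[II.4.13]{Ja} from Kempf's vanishing theorem, proved for quantum groups in~\cite{RH}. Since $V_\mu$ and $\bar V_\mu^*$ have the same character, the Euler form $\sum_n(-1)^n\dim\Ext^n$ is well defined on the Grothendieck ring, and the Weyl characters form an orthonormal basis for it. An autoequivalence preserves this form and takes modules to modules, so it permutes the Weyl characters. By McMullen's theorem~\cite{McM}, every automorphism of the representation ring of $\g$ that permutes the irreducible characters comes from $\Aut(\Psi_\g)$. Hence $\Aut^\otimes(\CC_q(\g))$ is the semidirect product of the group of soft autoequivalences and $\Aut(\Psi_\g)$. In view of Proposition~\ref{psoft}, it remains to describe $B_q$ and to realize its elements.

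For $b\in B_q$ we have $\eps_i^{\alpha_j(i)}=b(\alpha_i,\alpha_j)=\eps_j^{\alpha_i(j)}$. It follows that on each simple component $\eps_i=\eps^{d_i}$ for a single sign $\eps$, which can differ from $1$ only if $q$ is a primitive fourth root of unity. The quotient of $b$ by the product of its restrictions to the simple components lies in $H^2(P/Q;\kk^*)$, and the elements of this group are realized by the cocycles $\E_c$. The construction below involves only the generators of one component. So we may assume that $\g$ is simple, $q^2=-1\ne1$ and $\eps=-1$. The condition on $b$ becomes $b(\alpha,\lambda)=(-1)^{(\alpha,\lambda)}$ for $\alpha\in Q$ and $\lambda\in P$.

If such a $b$ exists, then $n(\lambda,\lambda)$ is even whenever $n\lambda\in Q$, because $b(n\lambda,\lambda)=1$. Conversely, assume this parity condition. Choose a basis $x_j$ of $P$ such that the vectors $n_jx_j$ form a basis of $Q$, with $n_j\mid n_l$ for $j<l$. Then we obtain $b$ by taking for $b(x_j,x_l)$, $j<l$, any $n_j$-th root of $(-1)^{n_j(x_j,x_l)}$. As $Q$ is an even lattice, it is enough to check the parity condition for minuscule $\lambda$, with $n$ the order of $\lambda$ in $P/Q$. The number $n(\lambda,\lambda)$ equals $r$ for $\omega_1$ in type $A_r$, where $\omega_1$ generates $P/Q$. It equals $r$ in type $B_r$, $2$ in type $C_r$, $4$ in type $E_6$ and $3$ in type $E_7$. In type $D_r$ it equals $2$ for the vector weight, and $r$ or $r/2$ for the spin weights, according as $r$ is odd or even. This gives the list in the statement.

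To realize $b$ we pass from $q$ to $-q$ by a twist of Reshetikhin type~\cite{Re}; compare~\cite{KW} for type~$A$. Since $b^2\in H^2(P/Q;\kk^*)$, the values of $b$ are fourth roots of unity. Choose a bicharacter $c$ with such values and with commutator $b$. Given a module, define new operators on vectors of weight $\lambda$ by
$$
E_i'=c(\alpha_i,\lambda)E_i,\qquad F_i'=\eps_i\,c(\alpha_i,\alpha_i)c(\lambda,-\alpha_i)F_i.
$$
We check the relations for an indeterminate $v$ in place of $q$. We have $[E'_i,F'_j]=0$ for $i\ne j$, and $[E_i',F_i']=\eps_i^{\lambda(i)-1}[\lambda(i)]_{v_i}=[\lambda(i)]_{\eps_iv_i}$. Up to a common factor, the $r$-th term of a Serre relation is multiplied by $b(\alpha_i,\alpha_j)^r=\eps_i^{r\alpha_j(i)}$, and the same sign relates the Gaussian binomials at $v_i$ and $\eps_iv_i$. So the new operators satisfy the relations for the parameter $-v$. Their divided powers are unit multiples of the old ones, so the construction is defined over $\Z[\sqrt{-1}][v,v^{-1}]$ and can be specialized. The identity $c(\alpha_i,\lambda)=\eps_i^{\lambda(i)}c(\lambda,\alpha_i)$ shows that multiplication by $c(\lambda,\lambda')$ on $X(\lambda)\otimes Y(\lambda')$ intertwines the coproducts. We thus get a tensor equivalence $\CC_q(\g)\to\CC_{-q}(\g)$.

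Now $-q=q^{-1}$. The algebras $\dot U$ at $q$ and $q^{-1}$ coincide, and their coproducts are intertwined by the quasi-$R$-matrix $\Theta$, which is integral and satisfies the cocycle identity~\cite[4.1.2, 4.2.4, 24.1.6]{Lu}. This gives a tensor equivalence $\CC_{q^{-1}}(\g)\to\CC_q(\g)$. The composition $\Phi$ of the two equivalences preserves characters, so it is soft. As $\Theta$ fixes the vectors $\xi_\nu\otimes\xi_\delta$, we have $b_\Phi=b$.
\ep

For example, for $q=\sqrt{-1}$ the category $\CC_q(\mathfrak{sl}_3)$ has a nontrivial soft autoequivalence, although all its invariant cocycles are coboundaries. By Proposition~\ref{psoft} this autoequivalence is not isomorphic to the identity even as a linear functor.

\smallskip

On a semisimple category every soft autoequivalence is given by an invariant cocycle. So Theorem~\ref{tmain}(ii) says that $H^2(P/Q;\C^*)$ is the kernel of the action of $\Aut^\otimes(\F_q(\g))$ on the simple objects. Consider in particular the unitary modular category $\CC(\g,k)$, obtained for $q=e^{\pi i/\ell}$ with $\ell$ divisible by all $d_i$. Let $\Sigma(\g,k)$ be the group of permutations of $A$ preserving the modular matrices $S$ and $T$. These groups are listed in~\cite[Tables~1 and~2]{GRW}.

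\begin{corollary}
For every simple $\g$ and $k\ge1$, the group of braided autoequivalences of $\CC(\g,k)$ embeds into $\Sigma(\g,k)$. The embedding is an isomorphism unless possibly $(\g,k)$ is one of $(B_r,2)$, $(D_r,2)$, $(E_8,4)$, $(F_4,3)$, $(G_2,4)$.
\end{corollary}

\bp The cocycle $\E_c$ defines a braided functor only if $c$ is symmetric, which gives injectivity. By~\cite{GRW}, outside the listed cases $\Sigma(\g,k)$ is generated by diagram automorphisms and simple current automorphisms. The former are realized by automorphisms of $\dot U$ preserving the $R$-matrix. The latter have the form $X\mapsto\psi(\deg X)\otimes X$, where $\psi$ is a homomorphism from $P/Q$ to the group of invertible objects, see~\cite[Sections~2.3 and~3]{Ga}. We realize them as is done for cyclic groups in~\cite{EM2}.

The double braiding of $\psi(g)$ with an object of degree $g'$ is a scalar $\beta(g,g')^{-1}$, where $\beta$ is a bicharacter. Preservation of $T$ means that the twist of $\psi(g)$, which equals its self-braiding, is $\beta(g,g)$. By the classification of pointed braided categories~\cite[Section~8.4]{EGNO}, $\psi$ lifts to a braided functor on the category of $P/Q$-graded spaces with trivial associator and braiding $\beta$. Then $X\mapsto\psi(\deg X)\otimes X$ is a tensor functor, with tensor structure obtained by braiding $X$ past $\psi(\deg Y)$. On objects of degrees $g$ and $g'$ it changes the braiding by the product of $\beta(g,g')$ and the double braiding $\beta(g,g')^{-1}$, so it is braided.
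\ep

The cases $(B_r,2)$ and $(G_2,4)$ are treated in~\cite{EM}. We have not determined whether the exceptional permutations for $(D_r,2)$, $(E_8,4)$ and $(F_4,3)$ come from autoequivalences, nor, in types $D$, $E$ and $F$, which of the remaining fusion ring automorphisms found in~\cite{Ga} lift to nonbraided ones. By Theorem~\ref{tmain}(ii), a lift is unique up to $H^2(P/Q;\C^*)$ whenever it exists.

\bigskip

\end{document}
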